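\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ISP}{\mathrm{ISP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Admissibility and commuting operators]{Admissibility of Banach space representations \\ of semisimple Lie groups}
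\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible Banach space representation of a connected semisimple Lie group with finite centre is admissible as soon as one nonzero isotypic subspace has the invariant subspace property for commuting families of operators. In real rank $r$, the infinite dimensional spaces that occur as spaces of spherical vectors are exactly those on which some $r$ commuting operators have no common invariant subspace. From the recent solution of the invariant subspace problem on Hilbert space we deduce that every noncompact group of this kind has irreducible nonadmissible Hilbert space representations that are uniformly bounded by $1+\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected noncompact semisimple Lie group with finite centre, with Iwasawa decomposition $KAN$ and real rank $r=\dim A$, and let $M$ be the centraliser of $A$ in $K$. Our Banach spaces are complex and our representations are strongly continuous. A set of bounded operators is \emph{transitive} if its members have no common nontrivial closed invariant subspace, and a representation $\rho$ of $G$ on a nonzero Banach space $\X$ is \emph{irreducible} if $\rho(G)$ is transitive. For $\tau\in\hat K$, let $\X_\tau$ be the $\tau$-isotypic subspace of $\X$. We call $\rho$ \emph{admissible} if every $\X_\tau$ is finite dimensional. The \emph{lowest} $K$-types of $\rho$ are those that minimise Vogan's norm (see Section~2) subject to $\X_\tau\neq\{0\}$; they always exist.

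For $1\le d\le\infty$, a Banach space $E$ has \emph{property $\ISP_d$} if $\dim E\le1$ or if no commuting family of at most $d$ bounded operators on $E$ is transitive. When $d=\infty$ all commuting families are allowed. Thus $\ISP_1$ is the usual invariant subspace property.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\rho$ be an irreducible representation of $G$ on a Banach space $\X$. If some nonzero $\X_\tau$ has $\ISP_\infty$, then $\rho$ is admissible. Moreover, it is enough that $\X_\tau$ have
\begin{enumerate}
\item[(a)] $\ISP_r$, if $\dim\tau=1$;
\item[(b)] $\ISP_{r+1}$, if $\tau$ is a lowest $K$-type of $\rho$, or $\tau|_M$ is multiplicity free, or $r=1$;
\item[(c)] $\ISP_1$, if $r=1$, $\rank K=\rank G$, and either $\tau$ is a lowest $K$-type of $\rho$ or $\tau|_M$ is multiplicity free.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:whole}
Every irreducible representation of $G$ on a Banach space with $\ISP_{r+1}$ is admissible. If $r=1$ and $\rank K=\rank G$, then $\ISP_1$ suffices.
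\end{cor}

Part (a) is best possible for every $G$.

\begin{thm}\label{thm:converse}
Let $\tau\in\hat K$ be one-dimensional. An infinite dimensional Banach space is isomorphic to $\X_\tau$ for some irreducible representation of $G$ if and only if it fails $\ISP_r$.
\end{thm}

The next theorem, and no other, depends on the existence of a transitive operator on an infinite dimensional Hilbert space. This is proved in the recent preprint \cite{Cl}, and again, in a stronger form, in \cite{Ba}.

\begin{thm}\label{thm:Hilbert}
For every $\varepsilon>0$, there is an irreducible nonadmissible representation $\rho$ of $G$ on a Hilbert space such that $\|\rho(x)\|\le1+\varepsilon$ for all $x\in G$.
\end{thm}

The proofs are arranged as follows. In Section~2 we use the resolvent of the Casimir operator to replace invariant differential operators by bounded operators. In Section~3 we find small transitive commuting families on the multiplicity spaces of suitable $K$-types. For a general $K$-type the natural algebra of operators is not commutative. To deal with this, in Section~4 we use a Baire category argument to move transitivity from one Banach space to another; one consequence is that $\ISP_d$ passes to complemented subspaces of separable spaces. Section~5 contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:whole}, and Section~6 those of Theorems~\ref{thm:converse} and~\ref{thm:Hilbert}.

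We now describe the earlier work. Harish-Chandra \cite{HC} proved that irreducible unitary representations are admissible, and Theorem~\ref{thm:Hilbert} shows that unitarity cannot be relaxed to any uniform bound greater than $1$. After P.~Enflo \cite{En} and C.~J.~Read \cite{Re1} had found transitive operators on Banach spaces, W.~Soergel \cite{So} induced from such an operator to obtain an irreducible nonadmissible representation of $\mathrm{SL}(2,\R)$. The examples in Section~6 are built on his idea, which N.~Monod \cite{Mo} has also used for automorphism groups of trees.

In the other direction, F.~Astengo, M.~G.~Cowling and B.~Di~Blasio \cite{ACD} proved that an irreducible representation of $\mathrm{SL}(2,\R)$ is admissible if one nonzero isotypic subspace has $\ISP_1$. They suggested that an extension to other groups would involve families of operators. Theorem~\ref{thm:main} gives this extension for all $G$, and Theorem~\ref{thm:converse} identifies the families that are needed. Their theorem is the case $G=\mathrm{SL}(2,\R)$ of (a). By (c) and the classical branching laws, its hypothesis also suffices, for every $K$-type, when $G$ is $\mathrm{SU}(n,1)$ or $\mathrm{SO}_0(2n,1)$. We take from \cite{ACD} the idea of using the heat semigroup and the resolvent of the Casimir operator, but we need no spherical transform. Corollary~\ref{cor:whole} is not in \cite{ACD}, even for $\mathrm{SL}(2,\R)$.

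The hypothesis of the Hilbert space corollaries of \cite{ACD} is refuted by \cite{Cl}. On the other hand, by Lomonosov's theorem \cite{Lo}, the separable space of Argyros and Haydon \cite{AH} has $\ISP_\infty$. The closest precedent that we know for Section~4 is Read's explicit construction of transitive operators on $\ell^1\oplus W$ for every separable $W$; see \cite{Re2}.

\section{Definitions and preliminary results}

\subsection*{The group and its Harish-Chandra modules}
Let $\frk g=\frk k\oplus\frk p$ be the Cartan decomposition, $\cU$ the enveloping algebra of $\frk g_\C$, $\cZ$ its centre, and $\cU^K$ the subalgebra of $K$-invariants. Take bases $(X_i)$ of $\frk p$ and $(Y_j)$ of $\frk k$ that are orthonormal for the inner product given by the Killing form and the Cartan involution, and set
\[
\Omega:=\sum X_i^2-\sum Y_j^2\in\cZ,\qquad \Delta:=\sum X_i^2+\sum Y_j^2\in\cU^K .
\]
The group $K$ is connected. We write $V_\tau$ for the space of $\tau\in\hat K$. Vogan's norm of $\tau$ is the length of the sum of its highest weight and all the positive roots of $K$; only finitely many $K$-types have norm below a given bound.

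Write $x\in\mathbf k(x)\exp(\mathbf h(x))N$ for the Iwasawa decomposition of $x$, and let $\delta$ be half the sum of the positive restricted roots, with multiplicities. For $\sigma\in\hat M$ and $\nu\in\frk a_\C^*$, the principal series representation $\pi_{\sigma,\nu}$ acts on the space $L^2_\sigma$ of square integrable functions on $K$ such that $f(km)=\sigma(m)^{-1}f(k)$, by
\begin{equation}\label{eq:ps}
\pi_{\sigma,\nu}(x)f(k)=e^{-(\nu+\delta)(\mathbf h(x^{-1}k))}f(\mathbf k(x^{-1}k)).
\end{equation}
We use the following known theorems.
\begin{enumerate}
\item[(F1)] Each isotypic subspace of a finitely generated $(\frk g,K)$-module is a finitely generated $\cZ$-module (Harish-Chandra; see \cite[\S3.4]{Wal}).
\item[(F2)] Every irreducible $(\frk g,K)$-module is a subquotient of the module of $K$-finite vectors of some $\pi_{\sigma,\nu}$ (see \cite[\S3.5]{Wal}). The multiplicity of $\tau$ in $\pi_{\sigma,\nu}$ equals that of $\sigma$ in $\tau|_M$.
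\item[(F3)] A lowest $K$-type of an irreducible $(\frk g,K)$-module has multiplicity one \cite{Vo}.
\item[(F4)] If $\nu\in i\frk a^*$ has trivial stabiliser in the Weyl group, then $\pi_{\sigma,\nu}$ is irreducible, and is equivalent to $\pi_{w\sigma,w\nu}$ for every $w$ in the Weyl group \cite{Br}.
\end{enumerate}

\subsection*{Multiplicity spaces}
Let $\rho$ be a representation of $G$ on $\X$, with space of smooth vectors $\X^\infty$, and put
\[
E_\tau:=\Hom_K(V_\tau,\X),\qquad E_\tau^\infty:=\Hom_K(V_\tau,\X^\infty).
\]
The space $\X_\tau$ is the range of a bounded projection $\cP_\tau$, and is isomorphic to the sum of $\dim\tau$ copies of $E_\tau$. We call $\xi\in E_\tau$ \emph{analytic} if its values are analytic vectors. If $\rho$ is irreducible, then $\X$ is the closed span of an orbit, so is separable.

A $K$-invariant element $\sum u_i\otimes\ell_i$ of $\cU\otimes\Hom(V_\tau,V_\mu)$ defines a map
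\[
E_\mu^\infty\to E_\tau^\infty,\qquad \xi\mapsto\sum\rho(u_i)\,\xi\,\ell_i .
\]
Let $\cD(\mu,\tau)$ be the space of these maps. They are closed under composition, commute with $\cZ$, and preserve analyticity. Averaging over $K$ gives
\begin{equation}\label{eq:hom}
\Hom_K\bigl(V_\tau,\rho(\cU)\xi(V_\mu)\bigr)=\cD(\mu,\tau)\xi\qquad\forall\xi\in E_\mu^\infty,
\end{equation}
and the analogous formula holds in any $(\frk g,K)$-module. We set $B_\tau:=\cD(\tau,\tau)$. Since the enveloping algebra of $\frk k_\C$ maps onto $\End V_\tau$, another averaging shows that $B_\tau$ is the image of $\cU^K$ in $\End E_\tau^\infty$. We use the same symbol for an element of $\cU^K$ and its image.

\subsection*{The resolvent of the Casimir operator}
By the work of Nelson \cite{Ne} and Langlands \cite{La} (see \cite[Chapters I and II]{Ro}), the closure of $\rho(\Delta)$ generates a strongly continuous semigroup $(H_t)$ on $\X$, the range of $H_t$ consists of analytic vectors when $t>0$, and there is a constant $\omega$ such that
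\begin{equation}\label{eq:heat}
\|\rho(u)H_t\|\le C_u\,t^{-(\deg u)/2}e^{\omega t}\qquad\forall u\in\cU\quad\forall t>0.
\end{equation}
The semigroup commutes with $\rho(K)$, so acts on $E_\tau$. In particular, the analytic elements are dense in $E_\tau$. On $E_\tau^\infty$ we have $\Omega=\Delta+c_\tau$ for a real constant $c_\tau$. Fix $\lambda>\omega+c_\tau$, using the same $\lambda$ when two $K$-types are considered together, and let $R\in\cL(E_\tau)$ be the resolvent of the generator at $\lambda-c_\tau$. Then
\[
R^n=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{(c_\tau-\lambda)t}H_t\,dt .
\]
By \eqref{eq:heat}, $R^n$ maps $E_\tau$ boundedly to the Banach space of elements with $C^j$ values when $2n>j$. If $\xi\in E_\tau^\infty$, then $R\xi=R^{n+1}(\lambda-\Omega)^n\xi$ for all $n$, so $R\xi\in E_\tau^\infty$. Thus $R$ inverts $\lambda-\Omega$ on $E_\tau^\infty$. It follows that every $p\in\cD(\mu,\tau)$ commutes with $R$, and that $pR^n$ extends to a bounded operator when $n$ is large.

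Let $\cA_\tau$ be the algebra of bounded operators on $E_\tau$ whose restrictions to $E_\tau^\infty$ lie in $B_\tau[R]$. It is commutative if $B_\tau$ is.

\begin{lem}\label{lem:subspace}
Let $Y$ be a nonzero closed $R$-invariant subspace of $E_\tau$, and let $Y^\infty:=Y\cap E_\tau^\infty$. Then $Y^\infty$ is $\Omega$-invariant and contains a nonzero analytic element. If $b\in B_\tau$, and $bR^n$ is bounded and preserves $Y$, then $b$ preserves $Y^\infty$.
\end{lem}

\begin{proof}
If $\xi\in Y$ and $\phi\in E_\tau^*$ annihilates $Y$, then the Laplace transform of $t\mapsto\phi(H_t\xi)$ vanishes to infinite order at $\lambda-c_\tau$, and hence identically. So $H_tY\subseteq Y$. For $\xi\ne0$ and small $t>0$, the element $H_t\xi$ is nonzero and analytic. Differentiating at $t=0$ gives $\Omega Y^\infty\subseteq Y^\infty$. Finally, $b=bR^n(\lambda-\Omega)^n$ on $Y^\infty$.
\end{proof}

\subsection*{Irreducible representations}

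\begin{lem}\label{lem:irred}
Suppose that $\rho$ is irreducible and $E_\mu\ne\{0\}$.
\begin{enumerate}
\item[(a)] If $\eta\in E_\mu$ is nonzero and analytic, then $\cD(\mu,\tau)\eta$ is dense in $E_\tau$ for all $\tau$.
\item[(b)] The algebra $\cA_\mu$ is transitive, and $B_\mu$ is a prime ring.
\item[(c)] If $E_\mu$ is finite dimensional, then $\rho$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of a $\cU$-invariant space of analytic vectors is $G$-invariant \cite{HC}. Hence $\rho(\cU)\eta(V_\mu)$ is dense in $\X$, and (a) follows by averaging over $K$ and using \eqref{eq:hom}.

By (a) and Lemma~\ref{lem:subspace}, $\cA_\mu$ is transitive. Suppose that $bB_\mu b'=\{0\}$ and $b'\xi\neq0$. For large $n$, the bounded operator $bR^n$ vanishes on the dense subspace $\cA_\mu b'\xi$, so $b=0$. This proves (b).

In (c), every element of $E_\mu$ is analytic, and we may take $\eta$ to be a joint eigenvector of $\cZ$. Then $\cD(\mu,\tau)\eta$ is finite dimensional by (F1) and \eqref{eq:hom}, and it is dense in $E_\tau$.
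\end{proof}

\section{The algebras of invariant differential operators}

In this section $\rho$ is irreducible and $E_\tau\ne\{0\}$.

By Chevalley's theorem, $S(\frk p_\C)^K$ is generated by homogeneous elements $q_1,\dots,q_r$ whose restrictions to $\frk a$ are algebraically independent. There are no invariants of degree one, so we may take $q_1=\sum X_i^2$. Let $u_1:=\Omega$, and for $j\ge2$ let $u_j\in\cU^K$ be the symmetrisation of $q_j$. The next two lemmas are versions of standard facts; compare \cite{HC,LM}.

\begin{lem}\label{lem:finite}
There are $b_1,\dots,b_m\in B_\tau$ such that the elements $u_1^{j_1}\cdots u_r^{j_r}b_i$ span $B_\tau$. If $\dim\tau=1$, then $u_1,\dots,u_r$ generate $B_\tau$ as a unital algebra.
\end{lem}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, symmetrisation maps $(S(\frk p_\C)\otimes\End V_\tau)^K$ onto $B_\tau$. Multiplication by $q_j$ corresponds to left multiplication by $u_j$, modulo terms of lower degree in $\frk p$. By Hilbert's finiteness theorem, $(S(\frk p_\C)\otimes\End V_\tau)^K$ is generated over $S(\frk p_\C)^K$ by finitely many homogeneous elements, and it is generated by $1$ if $\dim\tau=1$. Now use induction on the degree.
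\end{proof}

\begin{lem}\label{lem:simple}
The algebra $B_\tau$ is a finitely generated $\cZ$-module. Every simple $B_\tau$-module is isomorphic, as a $\cU^K$-module, to $\Hom_K(V_\tau,W)$ for an irreducible $(\frk g,K)$-module $W$ all of whose $K$-types occur in $\X$.
\end{lem}

\begin{proof}
Define $\iota\colon V_\tau\to\prod_{\xi\in E_\tau^\infty}\X^\infty$ by $\iota(v)=(\xi(v))_\xi$, and let $W_0:=\cU\iota(V_\tau)$. This is a finitely generated $(\frk g,K)$-module whose $K$-types occur in $\X$. By \eqref{eq:hom}, $\Hom_K(V_\tau,W_0)=\cU^K\iota$, which we identify with $B_\tau$. So (F1) gives the first assertion.

Let $\mathcal I$ be a maximal left ideal of $B_\tau$. The ranges of its elements generate a submodule $W_1$ of $W_0$, and $\Hom_K(V_\tau,W_1)=\mathcal I$ by \eqref{eq:hom}. Take a maximal proper submodule $W_2\supseteq W_1$. Then $\Hom_K(V_\tau,W_2)$ is a proper left ideal containing $\mathcal I$, so $\Hom_K(V_\tau,W_0/W_2)\cong B_\tau/\mathcal I$.
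\end{proof}

\begin{thm}\label{thm:comm}
If $\tau$ is a lowest $K$-type of $\rho$, or $\tau|_M$ is multiplicity free, then $B_\tau$ is a commutative integral domain.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:simple}, together with (F3) in the first case and (F2) in the second, all simple $B_\tau$-modules are one-dimensional. Hence all commutators lie in the Jacobson radical $\mathcal J$ of $B_\tau$.

Since $B_\tau$ is prime, the image $\cZ_\tau$ of $\cZ$ in it is a domain, over which $B_\tau$ is torsion free. As $B_\tau$ has finitely many generators over $\cZ_\tau$, say $m$, it embeds in a free $\cZ_\tau$-module. For every maximal ideal $\mathcal N$ of the finitely generated algebra $\cZ_\tau$, the algebra $B_\tau/\mathcal NB_\tau$ has dimension at most $m$, so $\mathcal J^m\subseteq\mathcal NB_\tau$. The ideals $\mathcal N$ have zero intersection by the Nullstellensatz, and therefore $\mathcal J^m=\{0\}$. By primeness, $\mathcal J=\{0\}$. Thus $B_\tau$ is commutative and prime.
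\end{proof}

\begin{lem}\label{lem:rankone}
If $r=1$, $\rank K=\rank G$ and $B_\tau$ is commutative, then $B_\tau=\C[\Omega]$.
\end{lem}

\begin{proof}
We first recall why the Weyl group acts trivially on $\hat M$. Let $\frk t$ be a Cartan subalgebra of $\frk m$. The Cartan subalgebra $\frk t\oplus\frk a$ of $\frk g$ is not maximally compact, so has a real root. The corresponding three-dimensional subgroup centralises $\frk t$ and contains a representative $w$ of the nontrivial element of the Weyl group. In real rank one, $M$ is the product of its identity component and the centre $Z(G)$. So $w$ centralises $Z(G)\exp\frk t$, which meets every conjugacy class of $M$, and $w\sigma\cong\sigma$ for all $\sigma$.

The domain $B_\tau$ is finite over $\C[\Omega]$ by Lemma~\ref{lem:finite}. If it is finite dimensional, then it equals $\C$. Otherwise, it has Krull dimension one, and for every $c\in\C$ it has a character $\chi_c$ with $\chi_c(\Omega)=c$. By Lemma~\ref{lem:simple} and (F2), $\chi_c$ comes from a subquotient of some $\pi_{\sigma,\nu}$, where $\sigma$ is one of the finitely many constituents of $\tau|_M$. Now $\Omega$ acts in $\pi_{\sigma,\nu}$ by $\langle\nu,\nu\rangle+c'_\sigma$, where $c'_\sigma\in\R$ and the form is bilinear. If $c$ is large and negative, then $\nu$ is imaginary and nonzero, so $\pi_{\sigma,\nu}$ is irreducible by (F4).

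Choose $\sigma$ that arises for infinitely many such $c$. Then $\tau$ has multiplicity one in $L^2_\sigma$, and each $u\in\cU^K$ acts on the multiplicity space by a polynomial in $\nu$. This polynomial is even, by (F4) and the first paragraph, so it has the form $p(\langle\nu,\nu\rangle+c'_\sigma)$. Infinitely many characters of the one-dimensional domain $B_\tau$ therefore annihilate $u-p(\Omega)$, and so $u=p(\Omega)$ in $B_\tau$.
\end{proof}

We shall twice use the following observation. Suppose that a commutative domain $B$ over $\C$ is finite over a unital subalgebra $C$. Then
\begin{equation}\label{eq:conductor}
hB\subseteq C[\theta]\quad\text{for some }\theta\in B\text{ and }h\in B\setminus\{0\}.
\end{equation}
Indeed, choose $\theta\in B$ that is a primitive element for the extension of fraction fields, and clear the denominators of finitely many generators of the $C$-module $B$.

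\begin{thm}\label{thm:generators}
If $B_\tau$ is commutative, then $\cA_\tau$ contains a transitive family of at most $r+1$ operators. If also $\dim\tau=1$, or $r=1$ and $\rank K=\rank G$, then $r$ operators suffice.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finite}, we may apply \eqref{eq:conductor} to the domain $B_\tau$ and $C=\C[u_1,\dots,u_r]$. For large $n$, consider the operators
\[
R,\quad u_2R^n,\quad\dots,\quad u_rR^n,\quad\theta R^n .
\]
By Lemma~\ref{lem:subspace}, a nonzero closed subspace $Y$ that they preserve contains $C[\theta]\eta$, and hence $B_\tau h\eta$, for some nonzero analytic $\eta$. If $h\eta$ were $0$, then for large $l$ the bounded operator $hR^l$ would vanish on the dense subspace $B_\tau\eta$, which is impossible. So $h\eta\ne0$, and $Y=E_\tau$ by Lemma~\ref{lem:irred}(a). In the two special cases, $B_\tau=C$ by Lemmas~\ref{lem:finite} and~\ref{lem:rankone}, and we omit the last operator.
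\end{proof}

\section{Spectral theory and the transfer of transitivity}

This section does not involve the group. Let $F$ be a Banach space with $\dim F>1$, and let $\cA$ be a transitive commutative unital subalgebra of $\cL(F)$. The kernel and range of an element of $\cA$ are $\cA$-invariant. Hence every nonzero element is injective and has dense range, and $\cA$ is a domain.

Let $E$ be a separable Banach space, and suppose that $P\in\cL(F,E)$ and $Q\in\cL(E,F)$ satisfy
\begin{equation}\label{eq:PQ}
a:=QP\in\cA\setminus\{0\},\qquad\overline{\ran P}\cap\ker Q=\{0\},\qquad\overline{\ran P+\ker Q}=E.
\end{equation}
We want to replace $P$ by an operator with dense range and $Q$ by an injective one, keeping the product in $\cA$. Below, $w\otimes g$ is the operator $y\mapsto g(y)w$.

\begin{lem}\label{lem:baire}
Let $T_1,\dots,T_d\in\cA$, where $d<\infty$ and $T_1$ is not scalar. There are scalars $\lambda_i$ and invertible operators $U_n$ on $E$ such that, with $t_i:=T_i-\lambda_i$, the limits
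\[
J:=\lim_nU_nPt_1,\qquad L_i:=\lim_nt_iQU_n^{-1},\qquad S_i:=\lim_nU_nPt_iQU_n^{-1}
\]
exist in norm, $J$ has dense range, and $L_1$ is injective.
\end{lem}

\begin{proof}
For $c\in\cA\setminus\{0\}$, let $\Sigma(c)\subset\C^d$ be the joint approximate point spectrum of the operators of multiplication by $T_1,\dots,T_d$ on the norm closure of $c\cA$. This set is compact and nonempty \cite{SZ}, and $\Sigma(cc')\subseteq\Sigma(c)\cap\Sigma(c')$. So we may choose $(\lambda_i)$ in all the sets $\Sigma(c)$. Since $t_1a\ne0$, there are $b_n\in t_1a\cA$ such that $\|b_n\|\to\infty$ and $\|b_nt_i\|\to0$ for all $i$. Composing $b_n$ with a suitable functional of norm one, we obtain $f_n=\phi_nt_1a$, where $\phi_n\in F^*$, and $z_n\in F$ such that
\begin{equation}\label{eq:A}
\|f_nt_i\|\to0\quad\forall i,\qquad\|z_n\|\to0,\qquad f_n(z_n)=1.
\end{equation}

The operator $\bt:=(t_1,\dots,t_d)\colon F\to F^d$ is injective, and the $b_n$ show that it is not bounded below. As a map into the closure of its range it is therefore not surjective, and its adjoint is not bounded below. So there are functionals $\chi_n$ of norm one on this closure such that $\|\chi_n\bt\|\to0$. As $a$ has dense range, there are $v_n\in F$ such that $\|\bt av_n\|\le2$ and $\chi_n(\bt av_n)=1$. Extending $\chi_n$ to $F^d$ and rescaling, we may arrange that
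\begin{equation}\label{eq:B}
\|\chi_n\bt\|\to0,\qquad\|\bt av_n\|\to0,\qquad\chi_n(\bt av_n)=1.
\end{equation}

Define
\[
\Gamma:=\{\psi\bt Q+g:\psi\in(F^d)^*,\ g\in E^*,\ gP=0\}\subseteq E^*.
\]
By \eqref{eq:PQ}, $\Gamma$ separates the points of $E$. Since $E$ is separable, so does some countable subset $\Gamma_0$. Let $\cG$ be the group of invertible operators $U$ on $E$ such that $\Gamma U=\Gamma$, and set
\[
\Theta(U):=\bigl(UPt_1,\ \bt QU^{-1},\ (UPt_iQU^{-1})_i\bigr).
\]
Let $\cO$ be the norm closure of $\Theta(\cG)$ in $\cL(F,E)\times\cL(E,F^d)\times\cL(E)^d$. For $y\in E$, $\gamma\in\Gamma$ and $\varepsilon>0$, the sets
\[
\{(J,L,S)\in\cO:\dist(y,\ran J)<\varepsilon\},\qquad
\{(J,L,S)\in\cO:\dist(\gamma,\ran L^*)<\varepsilon\}
\]
are open in $\cO$. We claim that they are dense. The group $\cG$ acts on $\cO$ by the homeomorphisms $(J,L,S)\mapsto(UJ,LU^{-1},USU^{-1})$, and we may replace $y$ by $U^{-1}y$ and $\gamma$ by $\gamma U$, and decrease $\varepsilon$. So it suffices to prove that $\Theta(I)$ lies in the closure of every such set.

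For sets of the first kind we may assume, by \eqref{eq:PQ}, that $y=Pt_1x+w$, where $Qw=0$. Let $U_n:=I+w\otimes\phi_nt_1Q$. Its inverse is obtained by changing the sign, so $U_n\in\cG$, and
\[
QU_n^{-1}=Q,\qquad U_nP=P+w\otimes f_n .
\]
By \eqref{eq:A}, $\Theta(U_n)\to\Theta(I)$ and $U_nP(t_1x+z_n)\to y$. The vector $U_nP(t_1x+z_n)$ lies in the closure of $\ran U_nPt_1$, because $t_1$ has dense range.

For sets of the second kind, write $\gamma=\psi\bt Q+g$, where $gP=0$, and let $U_n:=I-Pv_n\otimes g$. Again $U_n\in\cG$, and now
\[
U_nP=P,\qquad QU_n^{-1}=Q+av_n\otimes g .
\]
By \eqref{eq:B}, $\Theta(U_n)\to\Theta(I)$ and
\[
(\psi+\chi_n)\bt QU_n^{-1}=\psi\bt Q+\chi_n\bt Q+\bigl(\psi(\bt av_n)+1\bigr)g\to\gamma .
\]
This proves the claim.

By Baire's theorem, there is $(J,L,S)\in\cO$ such that $J$ has dense range and the norm closure of $\ran L^*$ contains $\Gamma_0$. Then $L=(L_1,\dots,L_d)$ is injective. Since $t_1L_i=t_iL_1$ and $t_1$ is injective, $L_1$ is injective too.
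\end{proof}

\begin{thm}\label{thm:transfer}
If \eqref{eq:PQ} holds, then $E$ fails $\ISP_\infty$. If moreover $\cA$ is finitely generated and has Krull dimension one, then $E$ fails $\ISP_2$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:baire} to a single nonscalar element of $\cA$. Then $c:=L_1J=t_1at_1$ is a nonzero element of $\cA$, and
\[
\Phi\colon c\cA\to\cL(E),\qquad\Phi(cb):=JbL_1,
\]
is a homomorphism of algebras. If $h\in\cA$ and $y\in E$ are nonzero, then $Jh\cA L_1y$ is dense in $E$. So $\Phi$ maps every nonzero ideal of $\cA$ contained in $c\cA$ onto a transitive commutative algebra. This proves the first assertion.

For the second, Noether normalisation gives $x_0\in\cA$ such that $\cA$ is finite over $\C[x_0]$. By integrality, $c\cA$ contains a nonconstant polynomial $x$ in $x_0$, and $\cA$ is finite over $\C[x]$. By \eqref{eq:conductor}, applied with the primitive element multiplied by $x$, there are $\theta\in c\cA$ and $h\ne0$ such that $h\cA\subseteq\C[x,\theta]$. The ideal $xh\cA$ consists of polynomials in $x$ and $\theta$ without constant term. Hence the commuting pair $\Phi(x),\Phi(\theta)$ is transitive.
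\end{proof}

\begin{thm}\label{thm:complemented}
Let $1\le d\le\infty$. If a separable Banach space $E$ has $\ISP_d$, then so does every complemented subspace $F$ of $E$.
\end{thm}

\begin{proof}
Suppose that $F$ fails $\ISP_d$, and let $\cA$ be the unital algebra generated by a family that shows this. The inclusion $P$ and a projection $Q$ satisfy \eqref{eq:PQ} with $a=I$. If $d=\infty$, apply Theorem~\ref{thm:transfer}. Otherwise, apply Lemma~\ref{lem:baire} to the family, one of whose members is not scalar. Since $QP=I$, the operators $S_i$ commute, and
\[
S_1\,p(S_1,\dots,S_d)\,S_1=J\,p(t_1,\dots,t_d)\,L_1
\]
for all polynomials $p$. So the algebra generated by the $S_i$ contains the transitive algebra $J\cA L_1$, and $E$ fails $\ISP_d$.
\end{proof}

\section{Admissibility of irreducible representations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\rho$ is irreducible and not admissible. By Lemma~\ref{lem:irred}(c), every nonzero $E_\tau$ is infinite dimensional. By Theorem~\ref{thm:complemented}, it suffices to show that $E_\tau$ fails the property assumed of $\X_\tau$.

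If $\tau$ is a lowest $K$-type or $\tau|_M$ is multiplicity free, and in particular if $\dim\tau=1$, this follows from Theorems~\ref{thm:comm} and~\ref{thm:generators}. It remains to prove that an arbitrary nonzero $E_\tau$ fails $\ISP_\infty$, and fails $\ISP_2$ when $r=1$.

Let $\mu$ be a lowest $K$-type of $\rho$. Two applications of Lemma~\ref{lem:irred}(a) give $p\in\cD(\mu,\tau)$ and $q\in\cD(\tau,\mu)$ such that $qp\ne0$. The commutative domain $B_\mu$ is integral over the image of $\cZ$, so some nonzero multiple $qpb$ of $qp$ is the image of an element $z$ of $\cZ$. For large $n$, we have bounded operators
\[
P:=pbR^n\colon E_\mu\to E_\tau,\qquad Q:=qR^n\colon E_\tau\to E_\mu,
\]
and $zR^{2n}$ defines bounded operators $a$ on $E_\mu$ and $a'$ on $E_\tau$. They satisfy
\[
QP=a\neq0,\qquad a'P=Pa,\qquad Qa'=aQ .
\]
The operator $a'$ is nonzero, because $Qa'P=a^2$. It commutes with the transitive algebra $\cA_\tau$, so is injective and has dense range. Now $PQ=a'$ on $\overline{\ran P}$, so $Q$ is injective there. Also $a'y-PQy\in\ker Q$ for every $y\in E_\tau$, so $\ran P+\ker Q$ contains $\ran a'$ and is dense.

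Let $\cA$ be the unital subalgebra of $\cA_\mu$ generated by $a$ and the finite transitive family of Theorem~\ref{thm:generators}. We have verified \eqref{eq:PQ}, so $E_\tau$ fails $\ISP_\infty$ by Theorem~\ref{thm:transfer}.

Finally, $\cA$ embeds in the fraction field of $B_\mu$. When $r=1$, this field has transcendence degree at most one, by Lemma~\ref{lem:finite}. Since $\cA\ne\C$, its Krull dimension is one, and $E_\tau$ fails $\ISP_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:whole}]
The space $\X$ is separable. By Theorem~\ref{thm:complemented}, the hypothesis passes to $\X_\mu$, where $\mu$ is a lowest $K$-type. Apply Theorem~\ref{thm:main}(b) or (c).
\end{proof}

\section{Nonadmissible representations}

\subsection*{Principal series with an operator parameter}
Let $\tau\in\hat K$ be one-dimensional and let $\sigma:=\tau|_M$. For $\kappa\in\hat K$, the space $I_\kappa:=\Hom_K(V_\kappa,L^2_\sigma)$ is finite dimensional, and $\dim I_\tau=1$. Differentiating \eqref{eq:ps}, we see that the invariant tensors of Section~2 act between these spaces by matrices of polynomials in $\nu$.

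In particular, $u_j$ acts on $I_\tau$ by a polynomial $\gamma_j(\nu)$. By the Iwasawa decomposition of $\cU$, its leading term is the restriction of $q_j$ to $\frk a$. These restrictions are algebraically independent, so the Jacobian of $\gamma:=(\gamma_1,\dots,\gamma_r)$ is not identically zero. By (F4), we may fix $\nu_0\in i\frk a^*$ at which the Jacobian is nonzero and $\pi_{\sigma,\nu_0}$ is irreducible.

Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots. Given commuting operators $T_1,\dots,T_r$ on a Banach space $E$, put $\nu_T:=\nu_0+\sum T_j\alpha_j$. With $\nu_T$ in place of $\nu$, formula \eqref{eq:ps} defines an induced representation $\pi_T$ on the $E$-valued version of $L^2_\sigma$. Its $K$-finite vectors are smooth, its multiplicity spaces are $I_\kappa\otimes E$, and the invariant tensors act on them by the same polynomial matrices, evaluated at $\nu_T$.

\begin{lem}\label{lem:induced}
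Suppose that $T_1,\dots,T_r$ commute and form a transitive family, and that some character of the unital algebra that they generate annihilates each of them. If their norms are small enough, then $\pi_T$ is irreducible.
\end{lem}

\begin{proof}
If $f$ is a polynomial and $f(\nu_0)\ne0$, then $f(\nu_T)\ne0$, as we see by applying the character. So $f(\nu_T)$ is injective and has dense range.

Let $m:=\dim I_\kappa>0$. By \eqref{eq:hom} and the irreducibility of $\pi_{\sigma,\nu_0}$, we may choose $m$ invariant tensors in each direction so that the resulting square matrices
\[
p(\nu)\colon I_\tau^m\to I_\kappa,\qquad q(\nu)\colon I_\kappa\to I_\tau^m
\]
are invertible at $\nu_0$. By Cramer's rule, $p(\nu_T)$ has dense range and $q(\nu_T)$ is injective.

Let $Y$ be a nonzero closed invariant subspace, and put $Y_\kappa:=\Hom_K(V_\kappa,Y)$. Some $Y_\kappa$ is nonzero, so $Y_\tau\ne\{0\}$ by the injectivity of $q(\nu_T)$. The closed subspace $Y_\tau$ of $E$ is invariant under all $\gamma_j(\nu_T)$. By the inverse function theorem, the coordinates of $\nu-\nu_0$ are given near $\nu_0$ by convergent power series in $\gamma(\nu)-\gamma(\nu_0)$. If the $\|T_j\|$ are less than a constant depending only on these series and on $\gamma$, we may substitute $\nu_T$ for $\nu$. Then each $T_j$ preserves $Y_\tau$, so $Y_\tau=E$. As $p(\nu_T)$ has dense range, $Y_\kappa=I_\kappa\otimes E$ for all $\kappa$, and $Y$ is the whole space.
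\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Necessity follows from Theorem~\ref{thm:main}(a). Conversely, take a transitive commuting $r$-tuple on $E$. After subtracting the values of a character and multiplying by a small constant, we may apply Lemma~\ref{lem:induced}. The $\tau$-isotypic subspace of $\pi_T$ is isomorphic to $E$.
\end{proof}

\subsection*{Uniformly bounded representations}
Now take $\tau$ to be trivial, and write $\alpha:=\alpha_1$ and $\pi_z:=\pi_{1,\nu_0+z\alpha}$ for $z\in\C$. We need an analytic family of the kind introduced by Kunze and Stein \cite{KS}.

Let $(W_j)$ be an orthonormal basis of $\frk k\cap(\frk g_\alpha+\frk g_{-\alpha})$, acting by right differentiation, and set $\Lambda:=(I-\sum W_j^2)^{1/2}$ on $L^2(K/M)$. This positive operator commutes with left translations, and is invertible on each isotypic subspace. In real rank one, $\|\Lambda^sf\|_2$ is the Sobolev norm defined by the sublaplacian. A theorem of Cowling \cite{Co}, transferred to $K/M$ by Astengo, Cowling and Di~Blasio \cite{ACD04}, then states that $\pi_{1,(s+it)\alpha}$ is uniformly bounded for the norm $\|\Lambda^{-s}f\|_2$ whenever $s,t\in\R$ and $|s|<\frac12\dim\frk g_\alpha+\dim\frk g_{2\alpha}$.

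\begin{lem}\label{lem:family}
The operators $\tilde\pi_z(x):=\Lambda^{-z}\pi_z(x)\Lambda^z$, defined initially as forms on the $K$-finite vectors, are bounded on $L^2(K/M)$, uniformly for $x\in G$ and $|z|\le1/4$. They are holomorphic in $z$, and each $\tilde\pi_z$ with $|z|<1/4$ is a homomorphism.
\end{lem}

\begin{proof}
Let $s=\pm1/4$ and $t\in\R$. Let $G_\alpha$ be the subgroup of real rank one whose Lie algebra is generated by $\frk g_{\pm\alpha}$. By induction in stages, $\pi_{s+it}$ is obtained by normalised induction from a representation of the parabolic subgroup $G_\alpha MAN$ on functions on the sphere $G_\alpha MAN/MAN$. In that representation, $G_\alpha$ acts by a spherical principal series whose parameter has real part $s\alpha$, the group $M$ acts by isometries commuting with the sublaplacian, $\exp(\ker\alpha)$ acts by a unitary character, and the unipotent radical acts trivially. By the theorem just quoted, it is uniformly bounded on the Sobolev space of order $-s$. Normalised induction preserves the bound, and the induced norm is $\|\Lambda^{-s}f\|_2$. So $\pi_{s+it}$ is uniformly bounded for this norm.

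To control the dependence on $t$, write $\pi_{s+it}(x)=m_{x,t}\pi_s(x)$, where $m_{x,t}$ is multiplication by $e^{-it\alpha(\mathbf h(x^{-1}k))}$. Let $\beta(t)$ be the supremum over $x$ of the norms of $m_{x,t}$ on the same Sobolev space. Then $\beta$ is finite, lower semicontinuous and submultiplicative. By Baire's theorem it is bounded on some interval, and hence $\beta(t)\le Ce^{C|t|}$.

For fixed $x$ and $K$-finite $f$ and $f'$, the function
\[
z\mapsto e^{z^2}\langle\pi_z(x)\Lambda^zf,\Lambda^{-\bar z}f'\rangle
\]
is entire and is bounded on the strip $|\Re z|\le1/4$. Since $\Lambda^{it}$ is unitary, its modulus on the boundary is at most $C'\|f\|_2\|f'\|_2$, where $C'$ is independent of $x$. The three lines theorem gives the uniform bound, and holomorphy follows. The identity $\tilde\pi_z(xy)=\tilde\pi_z(x)\tilde\pi_z(y)$ holds for imaginary $z$, and so throughout the disc.
\end{proof}

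\begin{proof}[Proof of Theorem~\ref{thm:Hilbert}]
Write $\tilde\pi_z(x)=\sum_{n\ge0}A_n(x)z^n$. Then $A_0(x)$ is unitary and $\|A_n(x)\|\le C4^n$, and each $A_n$ is weakly continuous by Cauchy's formula. Let $T$ be a transitive operator on an infinite dimensional Hilbert space $\cH$ \cite{Cl,Ba}. We translate and scale $T$ so that Lemma~\ref{lem:induced} applies to $(T,0,\dots,0)$ and $C\sum_{n\ge1}(4\|T\|)^n\le\varepsilon$. On $L^2(K/M)\otimes\cH$, define
\[
\rho(x):=\sum_{n\ge0}A_n(x)\otimes T^n .
\]
Then $\|\rho(x)\|\le1+\varepsilon$, and $\rho$ is a homomorphism by Lemma~\ref{lem:family}. It is weakly continuous, and hence strongly continuous \cite[\S4.2]{War}. The group $K$ acts by left translations, so the space of $K$-fixed vectors is a copy of $\cH$ and $\rho$ is not admissible.

On each isotypic subspace, $\Lambda^T:=\exp(\log\Lambda\otimes T)$ is bounded and invertible, and commutes with $K$. Substituting $T$ for $z$ in an identity between entire matrix-valued functions, we find that
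\[
\cP_{\kappa'}\rho(x)\cP_\kappa=\Lambda^{-T}\,\cP_{\kappa'}\pi_T(x)\cP_\kappa\,\Lambda^T\qquad\forall x\in G\quad\forall\kappa,\kappa'\in\hat K.
\]
A closed $K$-invariant subspace is the closed span of its isotypic parts, and it is $G$-invariant exactly when all these blocks map the corresponding parts into one another. Applying $\Lambda^T$ to each part therefore gives a bijection between the closed invariant subspaces of $\rho$ and those of $\pi_T$. By Lemma~\ref{lem:induced}, $\rho$ is irreducible.
\end{proof}

\section{Final remarks}

We have not decided whether $\ISP_1$ suffices in Theorem~\ref{thm:main} for every group and every $K$-type. What remains is a question about operators. By Theorem~\ref{thm:converse}, $\ISP_1$ suffices for the trivial $K$-type of a group of real rank $r$ if and only if every Banach space with $\ISP_1$ has $\ISP_r$. By Theorem~\ref{thm:main}, it suffices in all cases if every separable space with $\ISP_1$ has $\ISP_\infty$. We do not know whether the properties $\ISP_d$ differ on separable spaces. In particular, we do not claim that the numbers $r+1$ and $\infty$ in Theorem~\ref{thm:main} are the least possible.

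\end{document}
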